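# Probabilistic automatic complexity of power-free strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probabilistic automatic complexity $A_{P,\delta}(w)$ counts the states that a probabilistic automaton needs in order to prefer $w$, by a margin greater than $\delta$, to all other strings of its length. We bound it for every string of length $n$ that avoids powers of some exponent $n^{o(1)}$. On such strings the deterministic and nondeterministic automatic complexities are always $n^{1-o(1)}$. For $0<\delta<1/2$ we prove $A_{P,\delta}(w)\le n^{1/2+o(1)}$, and this exponent is optimal. For every $\delta<1$ we prove that $A_{P,\delta}(w)$ is at most $n^{o(1)}$ times the Lempel–Ziv complexity of $w$. In particular, prefixes of the Thue–Morse and Fibonacci words have complexity $n^{o(1)}$. Both bounds rest on a fingerprint computed by a random deterministic automaton with $n^{o(1)}$ states.

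## 1. Introduction

Computable substitutes for Kolmogorov complexity arise by restricting the kind of description allowed. One is the size of a smallest context-free grammar [4]. Another is the automatic complexity $A_D(w)$ of Shallit and Wang [16], the size of a smallest deterministic automaton (DFA) accepting $w$ and nothing else of that length. It has a nondeterministic analogue $A_N$ [8].

The automatic measures have a known blind spot. Call $w$ **$E$-power-free** if it has no factor $u^E$ with $u$ nonempty. If such a string has length $n$, then $A_D(w)\ge A_N(w)\ge (n+1)/E$ [8, 16]. So a prefix of the Thue–Morse word, which has a grammar of size $O(\log n)$, is rated within a constant factor of a random string.

Gill [7] proposed using probabilistic automata (PFAs) instead. Write $\rho_M(w)$ for the probability that the PFA $M$ accepts $w$.

**Definition 1.1** (Gill). Let
$$\operatorname{gap}_M(w)=\min\{\rho_M(w)-\rho_M(z): |z|=|w|,\ z\ne w\}.$$
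For $0\le\delta<1$, let $A_{P,\delta}(w)$ be the fewest states in a PFA $M$ with $\operatorname{gap}_M(w)>\delta$. Put $A_P=A_{P,0}$.

Gill asked how large these quantities can be. Kjos-Hanssen [10] recently showed that $A_P(w)\le3$ for every string. Thus the interest now lies in $A_{P,\delta}$ with $\delta>0$, which is also the version that can be tested by experiment. To our knowledge, the only general upper bound for it in the literature is $A_{P,\delta}\le A_D$ [7].

Our first result determines the worst-case exponent on power-free strings.

**Theorem 1.2.** *Let $E=n^{o(1)}$ and fix $0<\delta<1/2$. Every $E$-power-free string $w$ of length $n$ satisfies*
$$A_{P,\delta}(w)\le n^{1/2+o(1)}.$$
*Some cube-free binary strings of length $n$ have $A_{P,\delta}(w)=\Omega(\sqrt{n/\log n})$.*

Our second result shows that randomness removes the blind spot. Let $\mathrm{LZ}(w)$ be the least number of phrases into which $w$ can be cut so that each phrase is a single letter or has an occurrence starting further left. This is at most the size of any grammar for $w$ [4, 15].

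**Theorem 1.3.** *Let $E=n^{o(1)}$ and fix $\delta<1$. Every $E$-power-free string $w$ of length $n$ satisfies*
$$A_{P,\delta}(w)\le \mathrm{LZ}(w)\cdot n^{o(1)}.$$

The Thue–Morse and Fibonacci words are 4-power-free, and their prefixes have grammars of logarithmic size. Hence:

**Corollary 1.4.** *For each fixed $\delta<1$, the length-$n$ prefixes of these words have $A_N=\Theta(n)$ and $A_{P,\delta}=n^{o(1)}$.*

Both theorems depend on the following one. A DFA **separates** two strings if they lead it to different states.

**Theorem 1.5.** *Let $E=n^{o(1)}$. There is a probability distribution on DFAs with $n^{o(1)}$ states with the following property. If $x\ne y$ have length at most $n$ and $x$ is $E$-power-free, then a DFA drawn from it separates $x$ and $y$ with probability $1-o(1)$.*

The usual fingerprint, reduction modulo a random prime [6], takes $n^{1+o(1)}$ states. The closest earlier work concerns the separating words problem, where the strings are arbitrary but the DFA may depend on them. Robson [14] introduced the device of looking for a pattern in one residue class modulo a prime. Chase [5] used it to reach $n^{1/3+o(1)}$ states, and Bathie [1] reached $n^{1/4+o(1)}$ by applying it twice. Our repeated use of one prime was suggested by these arguments. Alternating between hashing and cutting a string at content-defined places is familiar from data structures [11].

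We do not settle Gill's question for all strings. For arbitrary $w$ we obtain $O(\sqrt n)$ states only with an inverse-polynomial gap (Proposition 3.3). The main problem left open is therefore:

**Question 1.6.** Is $A_{P,\delta}(w)\le n^{1/2+o(1)}$ for every string of length $n$ and every fixed $\delta<1$?

Section 2 fixes conventions. Section 3 gives the lower bounds and the bound for small gaps. Section 4 proves Theorem 1.5. Section 5 builds the components of our PFAs, and Section 6 assembles them to prove Theorems 1.2 and 1.3. Section 7 discusses what remains.

## 2. Preliminaries

Fix a finite alphabet $\Sigma$ with at least two letters. Write $x(s,t]=x_{s+1}\cdots x_t$. An automaton is at **time** $t$ when it has read $t$ letters. Logarithms have base 2, and $n$ is assumed large.

A PFA consists of an initial distribution $\vec\pi$, a stochastic matrix $P_a$ for each letter $a$, and a zero-one vector $\vec\eta$ of accepting states. Its acceptance probability is
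$$\rho(x)=\vec\pi P_{x_1}\cdots P_{x_{|x|}}\vec\eta.$$
We describe PFAs as randomized procedures. Choices made between two letters are absorbed into the transition probabilities. A **random DFA** is a probability distribution on DFAs.

Fix an integer $E=E(n)\ge2$ with $E=n^{o(1)}$. A string is **admissible** if it is $E$-power-free and has length at most $n$. Two occurrences of a factor of length $m$ at distance $\Delta$ span a factor of length $m+\Delta$ and period $\Delta$. In an admissible string, therefore,
$$\Delta>m/E.\tag{1}$$

A quantity is **small** if it is bounded by a function $n^{o(1)}$ that is uniform over the strings, positions and scales under discussion. A product of boundedly many small quantities is small.

## 3. First results on $A_{P,\delta}$

We begin with the standard counting bound.

**Proposition 3.1.** *For $0<\delta<1$, at most $2^{O(k^2\log(nk/\delta))}$ strings of length $n$ have $A_{P,\delta}\le k$.*

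*Proof.* By adding unreachable states, assume that all witnesses have exactly $k$ states. Suppose two of them have the same accepting states and corresponding entries within $\xi=\delta/((n+1)k)$. Stochastic matrices do not increase the $\ell^1$ norm, so their acceptance probabilities on strings of length $n$ differ by at most $\delta$. They cannot then give gaps greater than $\delta$ to two different strings. The parameter space is covered by $2^k\lceil1/\xi\rceil^{|\Sigma|k^2+k}$ boxes of side $\xi$. ∎

There are exponentially many cube-free binary strings of each length [3], so this proves the lower bound in Theorem 1.2.

A version of Rabin's covering argument [13] gives a lower bound for each individual power-free string.

**Proposition 3.2.** *If $w$ is $E$-power-free of length $n$ and $0<\delta<1$, then*
$$A_{P,\delta}(w)\ge \frac{\log((n+1)/E)}{\log(1+6/\delta)}.$$

*Proof.* The distributions on $k$ states are covered by $(1+6/\delta)^k$ balls of $\ell^1$ radius $\delta/3$. If the bound fails, some $E+1$ prefixes of $w$ lead to the same ball. They delimit $E$ consecutive factors. Some two adjacent factors $u,v$ do not commute, since otherwise all would be powers of one string.

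Let $\alpha_0,\alpha_1,\alpha_2$ be the distributions before $u$, between $u$ and $v$, and after $v$. Writing $P_u,P_v$ for the corresponding matrix products, we have
$$\|\alpha_0P_vP_u-\alpha_2\|_1\le\|\alpha_0-\alpha_1\|_1+\|\alpha_2-\alpha_0\|_1+\|\alpha_1-\alpha_2\|_1\le2\delta.$$
So exchanging $u$ and $v$ changes the string but changes its acceptance probability by at most $\delta$. ∎

For inverse-polynomial gaps, a short construction matches Proposition 3.1 up to a factor $O(\sqrt{\log n})$, with no hypothesis on $w$.

**Proposition 3.3.** *If $\delta\le1/(6n^{3/2})$, then $A_{P,\delta}(w)\le2\lceil\sqrt n\rceil+2$ for every string $w$ of length $n\ge4$.*

*Proof.* Let $a=\lceil\sqrt n\rceil$ and $b=a+1$. Use a cycle of length $a$, a cycle of length $b$ and a dead state. The machine starts by counting time modulo $a$.

On reading the $t$th letter in the first cycle, with probability $1/n$ it guesses a uniform residue $j$ modulo $b$. Let $t'\in[1,ab]$ be congruent to $t$ modulo $a$ and to $j$ modulo $b$. If $t'\le n$ and the letter is $w_{t'}$, the machine enters state $j$ of the second cycle and continues counting. Otherwise it dies. Only state $n\bmod b$ of the second cycle accepts.

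Acceptance forces $t'=t$, so for $|z|=n$,
$$\rho(z)=\frac1{nb}\sum_{t:\,z_t=w_t}(1-1/n)^{t-1}.$$
The gap exceeds $1/(enb)>1/(6n^{3/2})$. ∎

## 4. Fingerprints with few states

A **marker** is a DFA with a set of signalling states. A time $t\ge1$ is a **mark** if the DFA is then in a signalling state. We prove the following strengthening of Theorem 1.5.

**Theorem 4.1.** *There is a small integer $S$ for which the following hold.*

1. *For every $1\le\ell\le n$ there is a random marker with at most $S$ states such that, on every string, each time is a mark with probability at most $1/\ell$. On an admissible string, each interval of at least $S\ell$ positions contains a mark with probability at least $1-1/\log n$.*
2. *There is a random DFA with at most $S$ states that separates any admissible string from any other string of length at most $n$ with probability at least $1-1/\log n$.*

### 4.1. The shared clock approach

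We prove the two parts together. Markers at all spacings up to $\sigma$ let us fingerprint strings of length about $\sigma$. Fingerprints of the pieces between marks then let us discard most marks at random, which gives a larger spacing.

The second step needs the pieces to be different from one another. We arrange this by confining each marker to one residue class modulo a random prime. The same prime serves in every round of the induction, so we pay for it only once.

Fix $0<\theta<1$, and put $P=\lceil n^\theta\rceil$ and $G=\lfloor P^{1/3}\rfloor$. Let $\mathcal P$ be the set of primes in $[P,2P]$, so that $|\mathcal P|=P^{1-o(1)}$.

A **$p$-program** is a DFA whose transitions may also depend on the time modulo $p$. Its **size** is its number of states. A $p$-program of size $s$ can be simulated by a DFA with $ps$ states. A **$p$-marker** is a $p$-program with signalling states and a designated residue. It marks only at times in that residue class.

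Running $p$-programs in parallel multiplies their sizes. A $p$-program can also call another as a subroutine, provided that all calls to that subroutine begin in one residue class. The resulting shift is built into the transitions.

Let $\sigma=\sigma(n)$ be an integer in $[P,n]$. The induction uses two statements. Each asserts that for every $0<\varepsilon(n)<1$ with $1/\varepsilon$ small, there is a small integer $S$ with the properties listed.

**M($\sigma$).** For every $\ell\in[P,\sigma]$ and $p\in\mathcal P$ there is a random $p$-marker of size at most $S$ such that:

* **(M1)** For every $p$ and every string, each time is a mark with probability at most $1/\ell$.
* **(M2)** Let $I$ be an interval of at least $S\ell$ positions in an admissible string. If $p$ is uniform in $\mathcal P$, then $I$ contains no mark with probability at most $\varepsilon$.

**F($\sigma$).** For every $p\in\mathcal P$ there is a random $p$-program of size at most $S$ such that:

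* **(F1)** For every $p$, it separates any two strings of different lengths, both at most $n$, with probability at least $1-\varepsilon$.
* **(F2)** For every admissible $x$ and position $s$, all but a fraction $\varepsilon$ of the primes $p\in\mathcal P$ are *good for $(x,s)$*, in the following sense. Let $x'$ be any prefix of $x$ of length at most $\sigma/\varepsilon$, and let $y$ be any string of the same length that first differs from $x'$ at $s$. Then $x'$ and $y$ are separated with probability at least $1-\varepsilon$.

Statement M($P$) holds, since we can mark all times in a uniformly random residue class.

### 4.2. From markers to fingerprints

**Lemma 4.2.** *M($\sigma$) implies F($\sigma$).*

*Proof.* Given $\varepsilon$, apply M($\sigma$) with error $\varepsilon^2/\log^2n$, obtaining a bound $S_0$. Set
$$q=\left\lceil\frac{\log^2n}{\varepsilon}\right\rceil,\qquad C=\left\lceil\sqrt{\frac{\log n}{\log(S_0q)}}\right\rceil,\qquad R=(\sigma/P)^{1/C},\qquad \ell_i=PR^i.$$
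Then $C\to\infty$ and $C\le\log n$. Both $(S_0q)^C$ and $R$ are small.

**The program.** Let $M_0$ mark the multiples of $p$. For $1\le i\le C$, let $M_i$ be a random marker for spacing $\ell_i$. Let $M_{C+1}$ have no marks. The program runs all these markers and counts time modulo an independent random small prime $p'$, specified below. Call $(t\bmod p,\ t\bmod p')$ the *label* of time $t$.

The program also keeps registers $r_0,\dots,r_{C+1}\in\mathbb Z/q\mathbb Z$, initially zero. Each input letter is regarded as a *report* of level $-1$. At time $t$, for $i=0,\dots,C+1$ in order, the program does the following.

* If a report $a$ of level $i-1$ has just been issued, it adds $c_i(\text{label of }t,\ a)$ to $r_i$.
* If $t$ is a mark of $M_i$, it issues the value of $r_i$ as a report of level $i$.

All entries of the tables $c_i$ are independent and uniform. The size is at most $S_0^Cq^{C+2}p'$, which is small.

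**The good primes.** Fix $x$ and $s$. Put
$$s_{-1}=s,\qquad s_0=s+2P,\qquad s_i=s_{i-1}+\lceil S_0\ell_i\rceil\ \ (1\le i\le C),\qquad s_{C+1}=s_C+\sigma/\varepsilon.$$
Let $\mathcal A$ be the event that, on input $x$, the marker $M_i$ has a mark in $(s_{i-1},s_i]$ whenever $1\le i\le C$ and $s_i\le|x|$. By (M2) and Markov's inequality, for all but a fraction $\varepsilon$ of the primes $p$, this event fails with probability at most $\varepsilon/\log n$. We show that these primes are good.

Fix such a prime, and fix $x',y$ as in (F2). For $1\le i\le C+1$, let $T_i$ be the set of times in $[s,s_i]$ that are marks of $M_{i-1}$ on $x'$ or on $y$. By (M1), or directly for $M_0$,
$$\mathbb E|T_i|=O(CS_0R+1/\varepsilon).$$
Hence there is a small $N$, independent of the strings, such that $\sum_i|T_i|\le N$ except with probability $\varepsilon/\log n$.

Choose $p'$ uniformly among the first $\lceil N^2\log^2n/\varepsilon\rceil$ primes. A positive integer at most $n$ has at most $\log n$ prime factors. This gives (F1). It also shows that the following event $\mathcal B$ fails with probability at most $2\varepsilon/\log n$: within each $T_i$, all times are distinct modulo $p'$.

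**Passing the difference upward.** Fix markers and $p'$ satisfying $\mathcal A$ and $\mathcal B$. We claim that, except with probability $(i+1)/q$ over $c_0,\dots,c_i$, one of the following holds:

* some register among $r_0,\dots,r_i$ has different final values on $x'$ and $y$;
* the reports of level $i$ first differ, in presence or in value, at a time $t_i\in[s,s_i]$.

For $i=-1$ the second alternative holds with $t_{-1}=s$. The first alternative persists as $i$ grows. So fix $c_0,\dots,c_{i-1}$ and suppose the second holds for $i-1$.

Let $t$ be the first mark of $M_i$ on $x'$ at or after $t_{i-1}$, or let $t=|x'|$ if there is none. Then $t\le s_i$. This follows from $\mathcal A$ for $1\le i\le C$, and is immediate for $i=0$ and $i=C+1$.

The times in $[t_{i-1},t]$ at which either string has a report of level $i-1$ have distinct labels. For $i=0$ this is because $t<s+p$, and for $i>0$ it follows from $\mathcal B$.

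Consider the difference between the two values of $r_i$ at time $t$, as a linear form in the entries of $c_i$. Contributions from before $t_{i-1}$ cancel. Some entry used at time $t_{i-1}$ therefore has coefficient $\pm1$, and the difference is nonzero with probability $1-1/q$. If $t$ is a mark on $x'$, the second alternative follows. Otherwise $t=|x'|$, and the first follows. This proves the claim.

There are no reports of level $C+1$, so the first alternative holds there. The total failure probability is at most $3\varepsilon/\log n+(C+2)/q\le\varepsilon$. ∎

### 4.3. From fingerprints to sparser markers

In the next proof, the pairs of strings to be separated depend on $p$. The following observation lets us apply (F2) nonetheless.

Fix $x$. Call an offset $s\ge1$ **light for $t$** if $x(t,t+s]$ has at most half as many occurrences in $x$ as $x(t,t+s-1]$. Each $t$ has at most $\log(n+1)$ light offsets. If the suffixes following $t$ and $t'$ first differ at offset $s$, then $s$ is light for at least one of $t,t'$. Indeed, two different extensions of a factor cannot each account for more than half of its occurrences.

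**Lemma 4.3.** *M($\sigma$) and F($\sigma$) imply M($\min\{G\sigma,n\}$).*

*Proof.* We may assume $\varepsilon\le1/\log n$ and $\sigma<\ell\le G\sigma$. Let $D$ be the least even integer with $2^D\sigma\ge\ell$. Then $2\le D\le\log n$ and $2^D\sigma<4\ell$.

Apply M($\sigma$) with error $\varepsilon^2$, obtaining a bound $S_0$, and put $\beta=\varepsilon^3/S_0$. Given $p$, choose independently:

* two markers $A,B$ for spacing $\sigma$;
* programs $h_1,\dots,h_D$ from F($\sigma$), with error $\beta^2$;
* a uniform bit for each state of each $h_i$.

**The marker.** The first *cut* is the first mark of $A$. The second is the first later mark of $B$, the third is the first later mark of $A$, and so on. Call the factors between consecutive cuts *pieces*, and divide them into consecutive groups of $D$.

Run $h_i$ afresh on the $i$th piece of each group and take the bit of its final state. A group *passes* if all $D$ bits are zero. The new marks are the ends of the passing groups.

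Since $D$ is even, the $i$th pieces of all groups begin in one residue class modulo $p$, and all groups end in the class of $A$. So this is a $p$-marker, of small size. Given $A$ and $B$, each group passes with probability $2^{-D}$. Thus a given time is a mark with probability at most $2^{-D}/\sigma\le1/\ell$, which is (M1).

For (M2), fix an admissible $x$. Let $N=\lceil2^D/\varepsilon^3\rceil$, and let $I$ be an interval made of $N$ cells of length $S_0\sigma$. The ratio $|I|/\ell$ is small. It suffices to show that $I$ has no new mark with probability $O(\varepsilon^2)$.

**Many groups are usable.** A cell containing marks of both $A$ and $B$ contains a cut. The expected number of other cells is at most $2\varepsilon^2N$. So $I$ contains at least $N/2$ cuts, except with probability $4\varepsilon^2$.

Call a time $t$ *bad* if $p$ is not good for $(x(t,|x|],\,s)$ for some offset $s$ that is light for $t$. Badness depends only on $p$, and has probability at most $\beta^2\log(n+1)\le\beta$.

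Call a piece inside $I$ *defective* if it is longer than $\sigma/\beta$, is shorter than $\beta\sigma$, or begins at a bad time. We count the three kinds.

* At most $\beta|I|/\sigma=\varepsilon^3N$ pieces are too long.
* A short piece gives a mark of $A$ and a mark of $B$ at positive distance less than $\beta\sigma$. Given $p$, the two markers are independent. By (M1), the expected number of such pairs in $I$ is at most $2\beta\sigma|I|/\sigma^2=2\varepsilon^3N$.
* Since (M1) holds for each $p$, the expected number of bad cuts in $I$ is at most $2\beta|I|/\sigma=2\varepsilon^3N$.

By Markov's inequality there are at most $N/(10D)$ defective pieces, except with probability $50D\varepsilon^3\le50\varepsilon^2$. Call a group *usable* if it lies inside $I$ and has no defective piece. Outside the exceptional events, the number of usable groups is at least
$$\frac{N/2-1}{D}-2-\frac N{10D}\ge\frac N{3D}.$$

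**Their pieces are different.** Divide $I$ into blocks of length $\lambda=\lfloor\beta\sigma/2\rfloor$, ignoring any remainder. There are at most $|I|/\lambda\le Gn^{o(1)}$ blocks. By (1), the factor in each block has at most $1+E|I|/\lambda$ occurrences in $I$. Hence at most $G^2n^{o(1)}$ positive integers are distances from a block to another occurrence of it in $I$.

These integers do not depend on $p$. The probability that $p$ divides one of them is at most $G^2n^{o(1)}/P\le\varepsilon^2$. Assume that it divides none.

Each piece of a usable group contains a block, and the $i$th pieces of two groups begin at congruent times. So the $i$th pieces of distinct usable groups are different strings.

**Some group passes.** Fix $p,A,B$ with all the properties above. The program $h_i$ separates the $i$th pieces of any two usable groups with probability at least $1-\beta^2$. If their lengths differ, this is (F1). Otherwise their first difference is light for one of their starting times. That time is not bad, so (F2) applies.

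Two usable groups therefore both pass with probability at most $((1+\beta^2)/4)^D$. The number $X$ of passing usable groups has mean $\mu\ge N/(3D2^D)\ge1/(3\varepsilon^2)$. Chebyshev's inequality gives
$$\Pr[X=0]\le\frac1\mu+(1+\beta^2)^D-1=O(\varepsilon^2).\qquad∎$$

### 4.4. Proof of Theorem 4.1

Starting from M($P$), apply the two lemmas $O(1/\theta)$ times to obtain M($n$) and F($n$). Take $\varepsilon=1/(2\log n)$, choose $p$ at random, and include the time modulo $p$ in the state. For $\ell<P$, use instead a counter modulo $\lceil\ell\rceil$ with one uniformly chosen signalling state.

This proves both parts with $S\le n^{2\theta}$ for all large $n$. Since $\theta$ was arbitrary, the least $S$ that works is $n^{o(1)}$. ∎

## 5. Components of the automata

From now on, $w$ is admissible of length $n$ and $S$ is as in Theorem 4.1.

### 5.1. Fingerprint lists, stopwatches and timers

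A PFA can choose a DFA from a list at its start, at the cost of the total number of states in the list. We bound the length of the list by Newman's sampling argument [12].

**Lemma 5.1.** *Let $\mathcal Z$ be a nonempty set of strings of length at most $n$. There is a list of $O(\log^2n\cdot\log(n|\mathcal Z|))$ DFAs, each with at most $S$ states, such that every factor $x$ of $w$ is separated from every $y\in\mathcal Z\setminus\{x\}$ by all but a fraction $2/\log n$ of the list.*

*Proof.* Draw $K$ independent DFAs from Theorem 4.1(2). By Hoeffding's inequality, a given pair fails with probability at most $\exp(-2K/\log^2n)$. There are at most $n^2|\mathcal Z|$ pairs. ∎

A PFA can also measure time approximately. To set an alarm for a duration $\tau>2\log^2n$, increment a counter with probability $\lceil\log^2n\rceil/\tau$ at each letter, and ring when it reaches $\lceil\log^2n\rceil$. By Chernoff's bound, the alarm rings after between $0.9\tau$ and $1.1\tau$ letters, except with probability $n^{-\omega(1)}$. Shorter durations can be counted exactly.

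Two alarms, for $3a/4$ and $3b/2$, give a **stopwatch for $[a,b]$** with $O(\log^4n)$ states. It runs alongside another process and behaves as follows.

* It does not object if the process takes between $a$ and $b$ letters.
* It objects if the process takes fewer than $a/2$ letters.
* It aborts the process, with an objection, rather than let it take more than $2b$ letters.

Only polynomially many alarms are set on an input of length $n$. Conditioning each to ring within its range changes acceptance probabilities by $n^{-\omega(1)}$. We therefore analyze our machines as though stopwatches never err.

A **timer** is a marker that halts at its first mark.

**Lemma 5.2.** *For each integer $1\le h\le n$ there is a set $\mathcal T_h$ of at most $\log n+1$ timers, each with at most $S$ states, with the following property. On each length-$h$ factor of $w$, one of them halts after between $h/(4S)$ and $h$ letters.*

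*Proof.* If $h\le4S$, halt after one letter. Otherwise use Theorem 4.1(1) with $\ell=h/S$. On a given factor, halting too early and halting too late each have probability at most $1/4$. Draw $\lfloor\log n\rfloor+1$ timers independently and take a union bound over the at most $n$ factors. ∎

### 5.2. Finding a landmark

The next device takes a machine that has lost its place in $w$ to one of only a few possible places.

**Lemma 5.3.** *For each integer $0\le L\le n$ there are a randomized **locator** with a small number of states and a set of **landmarks** in $[0,n]$ such that:*

1. *On every input, the locator stops within $L$ letters and reports success or failure.*
2. *Started on $w$ at any time $t\le n-L$, it succeeds and stops at a landmark, except with probability $n^{-\omega(1)}$.*
3. *Every $L+1$ consecutive integers include only a small number of landmarks.*
4. *Whether $t\ge L$ is a landmark depends only on $w(t-L,t]$.*

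*Proof.* Let $m=\lceil\log^3n\rceil$, $h=\lfloor L/(2m)\rfloor$ and $g=\lfloor h/(8S)\rfloor$. If $g=0$, then $L$ is small. In that case succeed immediately and declare every time a landmark.

Otherwise make up to $m$ trials. In each, run a uniformly chosen timer from $\mathcal T_h$ with a stopwatch for $[h/(4S),h]$. Succeed as soon as a timer halts without objection. Part 1 is immediate. In the situation of part 2, each trial succeeds with probability at least $1/(\log n+1)$, so failure has probability $n^{-\omega(1)}$.

Declare $t\ge g$ a landmark if some timer in $\mathcal T_h$, put into some state at time $t-g$, first halts at time $t$. A successful timer has run for at least $g$ letters, so parts 2 and 4 hold.

For part 3, consider a landmark in $(t_0,t_0+g]$. Its run passes through time $t_0$, and the timer together with its state at $t_0$ determines the landmark. So this interval has at most $S|\mathcal T_h|$ landmarks. Finally, $L/g$ is small. ∎

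### 5.3. Following a set of factors

Let $\mathcal W$ be a nonempty set of factors of $w$, all of length $m$. Its **follower** moves through certain prefixes of members of $\mathcal W$, called *stations*. It starts at the empty prefix and finishes when its station is a member of $\mathcal W$.

At any other station $u$, let $v$ be the longest string such that every member beginning with $u$ begins with $uv$. We define a *forecast* $f(u)$ and a step of nominal length $d(u)$.

* If $|v|\le1$, put $d(u)=1$, and let $f(u)$ be a letter that follows $u$ in the most members. Read one letter $a$. Move to $ua$ if it is a prefix of a member, and otherwise object.
* If $|v|\ge2$, put $f(u)=v$. By Lemma 5.2, choose a timer that halts on $v$ after $d(u)$ letters, where $|v|/(12S)\le d(u)\le|v|/2$. Run it on the input with a stopwatch for $[d(u),d(u)]$. When it halts, move to $u\,v(0,d(u)]$.

An objection ends the run.

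**Lemma 5.4.** *The follower has $|\mathcal W|\,n^{o(1)}$ states, and the following hold.*

1. *On $x\in\mathcal W$ it finishes at station $x$ after exactly $m$ letters. At most $\log n$ of its forecast letters are wrong.*
2. *On every input it stops within $2m$ letters. If there is no objection, it reads at least $m/2$ letters, and at most $|f(u)|$ in its step from $u$.*
3. *Along every run, $\sum_u|f(u)|\le12Sm$.*

*Proof.* The trie of $\mathcal W$ consists of at most $2|\mathcal W|$ nonbranching stretches. Each timer step multiplies $|v|$ by at most $1-1/(12S)$, so each stretch has $O(S\log n)$ stations. Each station needs a small number of states.

On a member of $\mathcal W$, only one-letter forecasts can be wrong. Each wrong one at least halves the number of members with the current prefix, as in the halving algorithm [2]. Since $|\mathcal W|\le n$, part 1 follows. Parts 2 and 3 follow from the stopwatch guarantees, since the nominal lengths along any complete path sum to $m$. ∎

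## 6. Proofs of the upper bounds

Both proofs have two stages. A first PFA almost surely accepts $w$ and almost surely rejects everything outside a set $\mathcal Z$ of controlled size. Lemma 5.1 then distinguishes $w$ from the rest of $\mathcal Z$.

### 6.1. Proof of Theorem 1.2

The first PFA checks occasional single letters against the follower's forecasts. The letters of $w$ are stored in its transition probabilities. The states that carry out a check are shared by all stations.

Let $L=\lceil\sqrt n\rceil$. Take the locator for $L$, and let
$$\mathcal W=\{w(t,t+8L]: t\le n-8L\text{ is a landmark}\}.$$
Then $|\mathcal W|\le n^{1/2+o(1)}$. Put $B=192SL$.

**The PFA.** When idle, the machine starts a *round* with probability $1/L$ before each letter. In a round it runs the locator and, if that succeeds, the follower for $\mathcal W$.

On reaching a station $u$, it may abandon the follower and make a *spot check*. For each $1\le j\le|f(u)|$, with probability $1/B$ it enters the state $(j,f(u)_j)$. From a state $(j,a)$ it counts down to the $j$th following letter and compares that letter with $a$. These states number $8L|\Sigma|$ in all.

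A round ends when the locator fails, the follower stops, or a spot check is completed. It produces a *complaint* if there was a failure, an objection or a mismatch. The machine counts complaints and rejects if there are $\lceil\log^2n\rceil$ of them. Otherwise it accepts.

There are $n^{1/2+o(1)}$ states. A round lasts at most $L+16L+8L=25L$ letters. By Lemma 5.4(3), it involves a spot check with probability at most $1/2$.

**The string $w$ is accepted.** The expected number of rounds is at most $n/L\le L$. A round started by time $n-9L$ complains with probability at most $(\log n)/B+n^{-\omega(1)}$. At most 9 later rounds are expected. So the expected number of complaints is $O(\log n)$, and $w$ is accepted with probability $1-o(1)$.

**Rare complaints give short descriptions.** Fix any $z$ of length $n$. For $t\le n-24L$, let $r(t)$ be the probability of a complaint in a round whose follower starts on $z$ at time $t$.

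*Claim.* Given the machine, the string $z(t,t+4L]$ has a description of $O((1+Br(t))\log n)$ bits.

To see this, run the follower from time $t$ without stopwatches or spot checks. This run is deterministic.

Suppose first that it objects to a letter, or that some timer step does not take between $d(u)/2$ and $2d(u)$ letters. The real round then complains unless it makes a spot check. Thus $r(t)\ge1/2$, and we can afford to list all $4L\le B$ letters.

Otherwise the run covers at least $4L$ letters, and each step stays within its forecast. List every wrong forecast letter by its step number, offset and true value. This determines the run's input, because the corrected forecast determines the current step, hence the next station and the time it is reached.

The spot-check choices select each listed item with probability at least $1/(2B)$. These events are disjoint. Each produces a complaint, either through the mismatch or through an earlier objection. So there are at most $2Br(t)$ items, which proves the claim.

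For each integer $i\ge13$ with $2iL+26L\le n$, choose $t_i\in[2iL,2iL+2L)$ minimizing $r$. The intervals $(t_i,t_i+4L]$ cover $z$ except for $O(L)$ letters at its ends. Let $\mathcal Z$ consist of $w$ and all strings $z$ for which
$$\sum_i r(t_i)\le\log^3n.$$
Such a string is determined by its end letters, the $O(L)$ numbers $t_i$, and the descriptions from the claim. Therefore
$$\log|\mathcal Z|=O(L\log n+B\log^4n)\le n^{1/2+o(1)}.$$

**Other strings are rejected.** Let $z\notin\mathcal Z$, and condition on any history up to time $2iL-25L$. Any round then in progress ends by time $2iL$. The next round starts in $[2iL,2iL+L)$ with probability at least
$$(1-1/L)^{25L}\bigl(1-(1-1/L)^L\bigr)\ge c,$$
where $c>0$ is an absolute constant. Its locator either fails or starts the follower in $[2iL,2iL+2L)$. Hence, with conditional probability at least $c\,r(t_i)$, there is a complaint between times $2iL$ and $2iL+26L$.

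The intervals $[2iL-25L,\,2iL+26L]$ are disjoint for $i$ in one residue class modulo 26. Choose the class with the largest sum of the $r(t_i)$. The number of complaints stochastically dominates a sum of independent Bernoulli variables with total mean at least $(c/26)\log^3n$. By Chernoff's bound, $z$ is rejected with probability $1-o(1)$.

**Conclusion.** Apply Lemma 5.1 to $\mathcal Z$. A second PFA picks a DFA from the resulting list and accepts if it ends in the state that it reaches on $w$. This PFA has $n^{1/2+o(1)}$ states. It always accepts $w$, and accepts each other member of $\mathcal Z$ with probability $o(1)$.

Take the disjoint union of the two PFAs and start each with probability $1/2$. Then $\rho(w)=1-o(1)$, while $\rho(z)\le1/2+o(1)$ uniformly for $z\ne w$ of length $n$. The gap eventually exceeds any fixed $\delta<1/2$. The lower bound was proved in Section 3. ∎

### 6.2. Proof of Theorem 1.3

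This time the first PFA checks, at many scales, that stretches of its input are factors of $w$. It rejects outright any letter that does not occur in $w$, so we consider only inputs without such letters.

Put $R=\lceil\log n\rceil$ and $L_j=R^j$. Let $J$ be least with $L_J\ge n$, so that $J=O(\log n/\log\log n)$.

**The factors to be followed.** For each $j\ge1$ with $10L_j\le n$, take the locator for $\lambda_j=\lfloor L_{j-1}/2\rfloor$, and let
$$\mathcal W_j=\{w(t,t+4L_j]:t\le n-4L_j\text{ is one of its landmarks}\}.$$
We claim that $|\mathcal W_j|\le\mathrm{LZ}(w)\,n^{o(1)}$.

Fix an optimal parsing of $w$ into phrases. The leftmost occurrence of any nonempty factor includes the last letter of a phrase, since otherwise the earlier copy of the enclosing phrase would contain an earlier occurrence. This is the attractor property of [9].

Apply it to $w(t-\lambda_j,t+4L_j]$, where $t\ge\lambda_j$ is a landmark. By Lemma 5.3(4), the same member of $\mathcal W_j$ arises from a landmark within $5L_j$ of the end of a phrase. By Lemma 5.3(3), each phrase accounts for a small number of such landmarks. Only a small number of landmarks lie below $\lambda_j$. This proves the claim.

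**The PFA.** Let $\mathcal Y$ be the set of strings of length at most $n$ that are concatenations of at most $8R+1$ factors of $w$. Since $|\mathcal Y|\le n^{O(R)}$, Lemma 5.1 gives a small list of DFAs for $\mathcal Y$.

A *test at scale $j$* runs the locator and then the follower for $\mathcal W_j$. Alongside the follower it runs a uniformly chosen DFA from the list. The test rejects the input if:

* the locator fails;
* the follower objects; or
* the follower finishes at $x\in\mathcal W_j$ and the DFA is not in the state that it reaches on $x$.

The test lasts at most $9L_j$ letters.

Before each letter, independently, the machine generates at most one *request*. A request at scale $j$ has probability $1/(L_j\log^2n)$. If no test is running, the requested test starts. Otherwise the request is dropped. The machine accepts unless it has rejected earlier. It has $\mathrm{LZ}(w)\,n^{o(1)}$ states.

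**The string $w$ is accepted.** A test at scale $j$ started by time $n-5L_j$ rejects $w$ with probability $n^{-\omega(1)}$. The expected number of later requests, summed over all scales, is at most $5J/\log^2n=o(1)$.

**Counting the strings that may survive.** Fix $z$ of length $n$. The *cells* of scale $j$ are the intervals $(iL_j,(i+1)L_j]$, truncated at $n$. A cell is *foreign* if its content in $z$ is not a factor of $w$. No cell of scale 0 is foreign.

Call a foreign cell of scale $j$ *exposed* if its distance is at least $10L_j$ from both ends of $z$ and from every foreign cell of scale $j-1$. If $b_j$ and $e_j$ count the foreign and exposed cells of scale $j$, then
$$b_j\le e_j+O(b_{j-1}+1).$$

Let $\mathcal Z$ be the set of strings with at most $\log^4n$ exposed cells in total. For these strings,
$$\sum_{j\le J}b_j\le2^{O(J)}\log^4n=n^{o(1)}.$$
Starting from the single cell of scale $J$, repeatedly subdivide foreign cells. This writes $z$ as a concatenation of at most $1+R\sum_jb_j$ factors of $w$. Hence $\log|\mathcal Z|$ is small.

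**Other strings are rejected.** Let $z\notin\mathcal Z$. Attach to each request, in advance, the random choices for its test. Call the request *fatal* if that test would reject $z$.

Consider an exposed cell of scale $j$ and the cell of scale $j-1$ immediately before it. The latter is not foreign. From each of its first $\lceil L_{j-1}/2\rceil$ starting times, the locator stops within that cell.

Unless the test rejects through a failure or an objection, the follower then reads a string $y$ of length between $2L_j$ and $8L_j$. This string contains the exposed cell, so it is not a factor of $w$. It meets no foreign cell of scale $j-1$, so it belongs to $\mathcal Y$. The DFA therefore separates it from the follower's final station with probability $1-o(1)$.

Each of these requests is thus fatal with probability at least $1/2$. Each exposed cell contributes at least $1/(4R\log^2n)$ to the expected number of fatal requests. This expectation is consequently $\Omega(\log n)$. Requests at different times are independent, so a fatal request occurs with probability $1-o(1)$.

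Condition on the first fatal request occurring at time $t$. The earlier times remain independent, and the conditioning multiplies their request probabilities by at most 2. The request at $t$ can be dropped only if, for some $j$, a request at scale $j$ occurred in the preceding $9L_j$ letters. This has probability at most $18J/\log^2n=o(1)$. Hence $z$ is rejected with probability $1-o(1)$.

**Conclusion.** Lemma 5.1 gives a small list of DFAs for $\mathcal Z$. Run a uniformly chosen member in parallel with the PFA above. Accept if the PFA accepts and the DFA ends in the state that it reaches on $w$. The product has $\mathrm{LZ}(w)\,n^{o(1)}$ states and gives $w$ a gap of $1-o(1)$. ∎

## 7. Further questions

### 7.1. Strings with high powers

In the upper bounds, power-freeness enters only through the count of repeated blocks in Lemma 4.3. Some hypothesis is needed for Theorem 4.1(1). On $0^n$, a marker with $S$ states either has no marks after time $S$ or has a mark in every later interval of length $S$.

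A positive answer to Question 1.6 by this method would therefore require markers whose spacing disregards the interiors of long periodic stretches.

### 7.2. Larger gaps

The threshold $1/2$ in Theorem 1.2 comes from choosing at random between two PFAs. Each has about $\sqrt n$ states, so their product is too large. In Theorem 1.3 the second automaton is small and the product is affordable.

**Question 7.1.** Does Theorem 1.2 hold for every fixed $\delta<1$?

### 7.3. Highly compressible strings

Proposition 3.2 and Corollary 1.4 place the complexity of Thue–Morse prefixes between $\Omega(\log n)$ and $n^{o(1)}$.

**Question 7.2.** For fixed $0<\delta<1$, is this complexity bounded by a power of $\log n$?

## References

1. G. Bathie. Separating words with $O(n^{1/4+o(1)})$ states. arXiv:2612.13417, 2026.
2. J. Barzdin and R. Freivalds. On the prediction of general recursive functions. *Soviet Math. Dokl.* 13, 1972.
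3. F.-J. Brandenburg. Uniformly growing $k$-th power-free homomorphisms. *Theoret. Comput. Sci.* 23, 1983.
4. M. Charikar, E. Lehman, D. Liu, R. Panigrahy, M. Prabhakaran, A. Sahai and A. Shelat. The smallest grammar problem. *IEEE Trans. Inform. Theory* 51, 2005.
5. Z. Chase. Separating words and trace reconstruction. *Proc. STOC*, 2021.
6. R. Freivalds. Probabilistic machines can use less running time. *Proc. IFIP Congress*, 1977.
7. K. Gill. Probabilistic automatic complexity of finite strings. arXiv:2402.13376, 2024.
8. K. Hyde and B. Kjos-Hanssen. Nondeterministic automatic complexity of overlap-free and almost square-free words. *Electron. J. Combin.* 22, 2015.
9. D. Kempa and N. Prezza. At the roots of dictionary compression: string attractors. *Proc. STOC*, 2018.
10. B. Kjos-Hanssen. Every string has probabilistic automatic complexity at most three. arXiv:2607.26275, 2026.
11. K. Mehlhorn, R. Sundar and C. Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. *Algorithmica* 17, 1997.
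12. I. Newman. Private vs. common random bits in communication complexity. *Inform. Process. Lett.* 39, 1991.
13. M. O. Rabin. Probabilistic automata. *Information and Control* 6, 1963.
14. J. M. Robson. Separating strings with small automata. *Inform. Process. Lett.* 30, 1989.
15. W. Rytter. Application of Lempel–Ziv factorization to the approximation of grammar-based compression. *Theoret. Comput. Sci.* 302, 2003.
16. J. Shallit and M.-W. Wang. Automatic complexity of strings. *J. Autom. Lang. Comb.* 6, 2001.
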